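\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[textwidth=13cm,textheight=21cm,hmarginratio=1:1,
vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Te}{{\mathbb T}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Pop}{{\mathbf P}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Bergman projections and tail variance: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pop\mu$ be the Bergman projection of a function $\mu$ with $|\mu|\le1$
on the unit disk. We show that
\[
\int_0^{2\pi}\exp\Bigg\{a\frac{r^4|\Pop\mu(r\e^{\imag\theta})|^2}
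{\log\frac{1}{1-r^2}}\Bigg\}\frac{\diff\theta}{2\pi}\le\frac{1}{1-a},
\qquad 0<a<1,\quad 0<r<1,
\]
and that for $a>1$ the integral may tend to infinity as $r\to1^-$. This is
Hedenmalm's theorem on asymptotic tail variance, with the constant
$10(1-a)^{-3/2}$ lowered to $(1-a)^{-1}$. The upper bound follows from one
application of Green's formula and one Gaussian integral.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
The open disk $|w|<r$ is written $\D(0,r)$, the unit disk is $\D$, and $\Te$
is its boundary. Arc length $\diff s$ and planar area $\diff A$ are scaled so
that $\Te$ and $\D$ both have measure $1$. With $w=x+\imag y$, we put
\[
\partial:=\tfrac12(\partial_x-\imag\partial_y),\qquad
\bar\partial:=\tfrac12(\partial_x+\imag\partial_y),\qquad
\varDelta:=\partial\bar\partial.
\]
For $0<r<1$, we abbreviate
\[
L:=\log\frac{1}{1-r^2}=\int_0^r\frac{2\varrho\,\diff\varrho}{1-\varrho^2}.
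\]

\subsection{The Bergman projection and the main result}
Given $\mu\in L^\infty(\D)$, consider its \emph{Bergman projection}
\[
\Pop\mu(z):=\int_\D\frac{\mu(w)}{(1-z\bar w)^2}\,\diff A(w),\qquad z\in\D,
\]
which is holomorphic in $\D$. Its size on the circle of radius $r$ will be
measured by
\[
I_\mu(a,r):=\int_\Te\exp\Bigg\{a\frac{r^4|\Pop\mu(r\zeta)|^2}
{\log\frac{1}{1-r^2}}\Bigg\}\diff s(\zeta).
\]

\begin{thm}
\label{thm-main}
{\rm(a)} If $\|\mu\|_{L^\infty(\D)}\le1$, then
\[
I_\mu(a,r)\le\frac{1}{1-a},\qquad 0<a<1,\quad 0<r<1.
\]

\noindent{\rm(b)} The unimodular function $\mu_0(w):=(1-\bar w)/(1-w)$
satisfies
\[
\lim_{r\to1^-}I_{\mu_0}(a,r)=+\infty,\qquad a>1.
\]
\end{thm}

We prove part (b) in Subsection \ref{subsec-b} and part (a) in Subsection
\ref{subsec-a}.

With the larger constant $10(1-a)^{-3/2}$ in part (a), this is the main
theorem of Hedenmalm \cite{Hed1}. In his terminology, it says that the unit
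ball of $\Pop L^\infty(\D)$ has uniform asymptotic tail variance $1$.

\begin{rem}
(a) The bound $(1-a)^{-1}$ is the mean of $\e^{a|X|^2}$ for a standard complex
Gaussian $X$. Makarov's work \cite{Mak} gives the same bound for functions in
the Bloch unit ball that vanish at the origin. The norm of $\Pop$ from
$L^\infty(\D)$ to the Bloch seminorm is $8/\pi$, however \cite{Per}, so for
$\Pop\mu$ that route stops at $a=\pi^2/64$.

\noindent(b) As in \cite{Hed1}, nothing is asserted about $a=1$.
\end{rem}

\subsection{An estimate of exponential means}
For fixed $\mu$ and $r$, we work throughout with the function
\begin{equation}
u(\zeta):=r^2\zeta\,\Pop\mu(r\zeta),\qquad\zeta\in\Te,
\label{eq-u}
\end{equation}
so that $I_\mu(a,r)=\int_\Te\e^{a|u|^2/L}\diff s$. Part (a) is an average of
the following inequalities.

\begin{thm}
\label{thm-exp}
If $\|\mu\|_{L^\infty(\D)}\le1$ and $0<r<1$, then
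\[
\int_\Te\e^{2\re(tu)}\diff s\le\e^{|t|^2L},\qquad t\in\C.
\]
\end{thm}

The proof is in Subsection \ref{subsec-exp}. The integral on the left is
$h(0)$, where $h$ is the harmonic extension of the integrand. On $\Te$, the
function $h\log h$ equals $2\re(tu)h$, and Green's formula for $h\log h$ then
bounds $h(0)$ directly.

\subsection{Comparison with earlier work}
The only earlier proof that we know of is the one in \cite{Hed1}, which has
four stages. First, the duality between the Bergman space $A^1(\D)$ and
$\Pop L^\infty(\D)$, together with two identities for dilates, moves the
pairing of $u$ with a harmonic function $h$ from the circle to the disk.
Second, Green's formula for $(|h|^2+\epsilon)^{q/2}$ and three limit passages
bound the gradient of a positive $h$ in terms of the entropy
$\int_\Te h\log h\,\diff s$. Third, taking for $h$ the normalized harmonic
measure of a level set bounds the length of the set where $u$ lies in a
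half-plane. Fourth, the exterior of a disk is covered by $N$ half-planes, the
distribution function is integrated, and $N$ is chosen in terms of $a$.

From \cite{Hed1} we take the pairing with a positive harmonic function, the
idea of controlling its gradient by entropy, and the example $\mu_0$. The
simplification comes from testing against $\e^{2\re(tu)}$. This function is
smooth and strictly positive, so no regularization or limit is needed. Its
entropy is itself the pairing to be estimated, so the two cancel. Level sets
and the covering argument disappear, and with them the extra factor
$(1-a)^{-1/2}$. The first stage reduces to a change of variables.

Testing an entropy inequality against an exponential density is a familiar
device in the theory of concentration of measure; see Bobkov and G\"otze
\cite{BG}. In that language, Theorem \ref{thm-exp} is the dual form of
Hedenmalm's entropy estimate for the pairing. In the estimate of the second
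moment in \cite{Hed2}, the test function is $u$ itself, up to a constant
factor. The Gaussian integral in our last step is also standard, and is often
called the Hubbard--Stratonovich transformation. The proofs below use no result
from these papers.

\section{Sharpness of the exponent}

\subsection{The projection of a unimodular function}
The following formula is stated in \cite{Hed1}. We include the computation.

\begin{lem}
\label{lem-mu0}
For $z\in\D$, we have $z^2\Pop\mu_0(z)=\log\frac{1}{1-z}-z$.
\end{lem}

\begin{proof}
The partial sums of $\mu_0(w)=\sum_{k\ge0}(1-\bar w)w^k$ are bounded by $2$ in
modulus, so we may integrate term by term. By the orthogonality of the
monomials,
\[
\int_\D\mu_0(w)\bar w^n\diff A(w)=\frac{1}{n+1}-\frac{1}{n+2}
=\frac{1}{(n+1)(n+2)},\qquad n\ge0.
\]
Since $(1-z\bar w)^{-2}=\sum_{n\ge0}(n+1)z^n\bar w^n$, this gives
$\Pop\mu_0(z)=\sum_{n\ge0}z^n/(n+2)$.
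\end{proof}

\subsection{The contribution of a short arc}
\label{subsec-b}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
Let $u$ be given by \eqref{eq-u} with $\mu=\mu_0$, and take $r$ so close to
$1$ that $L\ge2$. The points $\zeta=\e^{\imag\theta}$ with
$|\theta|\le1-r^2=\e^{-L}$ form an arc of measure $\e^{-L}/\pi$. On this arc,
$|1-r\zeta|\le1-r+|\theta|\le2\e^{-L}$, and Lemma \ref{lem-mu0} yields
\[
|u(\zeta)|\ge\log\frac{1}{|1-r\zeta|}-1\ge L-2.
\]
Hence $|u|^2/L\ge L-4$ there, and
$I_{\mu_0}(a,r)\ge\pi^{-1}\e^{(a-1)L-4a}$. For $a>1$, this tends to $+\infty$
as $r\to1^-$.
\end{proof}

\section{Green's formula and the upper bound}

\subsection{From the circle to the disk}
The Bergman kernel is essentially a derivative of the Poisson kernel, which
leads to the following identity.

\begin{lem}
\label{lem-pair}
If $h$ is continuous on $\bar\D$ and harmonic in $\D$, then
\[
\int_\Te uh\,\diff s=\int_{\D(0,r)}\mu(w/r)\,\bar\partial h(w)\,\diff A(w).
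\]
\end{lem}

\begin{proof}
The Poisson kernel equals $(1-\zeta\bar w)^{-1}+(1-\bar\zeta w)^{-1}-1$.
Applying $\bar\partial$ to the Poisson integral of $h$, and rescaling the
variable of integration in \eqref{eq-u}, we get
\[
\bar\partial h(w)=\int_\Te\frac{\zeta\,h(\zeta)}{(1-\zeta\bar w)^2}\,
\diff s(\zeta),\qquad
u(\zeta)=\int_{\D(0,r)}\frac{\zeta\,\mu(w/r)}{(1-\zeta\bar w)^2}\,\diff A(w).
\]
The common kernel is bounded for $|w|<r$, so Fubini's theorem applies.
\end{proof}

\subsection{The exponential means}
\label{subsec-exp}
In our normalization, Green's formula reads
\begin{equation}
\phi(0)=\int_\Te\phi\,\diff s
-\int_\D\varDelta\phi(w)\,\log\frac{1}{|w|^2}\,\diff A(w),
\qquad\phi\in C^2(\bar\D).
\label{eq-Green}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
Let $h$ be the harmonic function in $\D$ with boundary values
$\e^{2\re(tu)}$. These are positive and $C^\infty$-smooth, so $h$ is positive
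and $C^\infty$-smooth on $\bar\D$. We must show that $\log h(0)\le|t|^2L$.

Apply \eqref{eq-Green} to $\phi=h\log h$. As $h$ is real and harmonic,
$\varDelta\phi=|\bar\partial h|^2/h\ge0$. As $\log h=2\re(tu)$ on $\Te$,
Lemma \ref{lem-pair} and $|\mu|\le1$ give
\[
\int_\Te h\log h\,\diff s=2\re\bigg(t\int_\Te uh\,\diff s\bigg)
\le2|t|\int_{\D(0,r)}|\bar\partial h|\,\diff A.
\]
Using $\log\frac{1}{|w|^2}\ge1-|w|^2$ in \eqref{eq-Green}, and discarding the
integral over $r\le|w|<1$, we obtain
\begin{align*}
h(0)\log h(0)
&\le\int_{\D(0,r)}\bigg\{2|t|\,|\bar\partial h|
-\frac{1-|w|^2}{h}\,|\bar\partial h|^2\bigg\}\diff A(w)
\\
&\le|t|^2\int_{\D(0,r)}\frac{h(w)}{1-|w|^2}\,\diff A(w)=|t|^2L\,h(0).
\end{align*}
The second inequality is $2|t|x-bx^2\le|t|^2/b$ for $b>0$, and the equality is
the mean value property on the circles $|w|=\varrho$. Now divide by $h(0)$.
\end{proof}

\subsection{Gaussian averaging}
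\label{subsec-a}

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
For $c>0$ and $\xi\in\C$, completing the square shows that
\[
\e^{|\xi|^2/c}=c\int_\C\e^{2\re(t\xi)-c|t|^2}\diff A(t).
\]
Take $\xi=u(\zeta)$ and $c=L/a$, so that $c>L$, and integrate over $\Te$. By
Tonelli's theorem and Theorem \ref{thm-exp},
\begin{align*}
I_\mu(a,r)&=c\int_\C\e^{-c|t|^2}\int_\Te\e^{2\re(tu)}\diff s\,\diff A(t)
\\
&\le c\int_\C\e^{-(c-L)|t|^2}\diff A(t)=\frac{c}{c-L}=\frac{1}{1-a}.
\qedhere
\end{align*}
\end{proof}

\end{document}
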